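\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{{\it Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{ex}}

\title{Lower Bounds for Compact Encodings of\\
Three-Dimensional Delaunay Triangulations\\
via Empty Rectangles and Bundled Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the unlabeled graph of a Delaunay triangulation in $\R^3$,
and let $m$ be its number of edges. Like a planar graph, $G$ can be
encoded with $O(m)$ bits. For a planar graph, $O(m)$ bits are also
enough to decide adjacency in constant time. We prove that this is
impossible in three dimensions.

If adjacency has to be decided with $t\le\log\log m$ memory probes,
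then $\Omega(m(\log m)^{1/(5t)})$ bits are necessary. Hence every
$O(m)$-bit encoding has query time $\Omega(\log\log m)$. The bound is
unconditional, and it allows the encoder to choose the names of the
nodes. It also holds for neighbor queries, for nondeterministic query
algorithms, and for triangulations whose size is linear in the number
of nodes. The same bound holds for the graphs of simplicial 4-polytopes
and for the empty-rectangle graphs of planar point sets.

If no queries are required, a Delaunay triangulation can be written
with $16m$ bits and decoded in linear time.
\end{abstract}

\section{Introduction}

This paper studies whether a three-dimensional triangulation can be
stored with a constant number of bits per edge and still be queried in
constant time. An encoding of a graph is judged by its length, by the
time needed to produce and decode it, and by the time needed to answer
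a query from it. We show that in three dimensions the first and the
third of these measures cannot both be optimal, even up to constant
factors.

For planar graphs there is no such conflict. Let $n$ and $m$ be the
numbers of nodes and edges. Tur\'an~\cite{Turan} encoded a planar graph
with $O(m)$ bits, and Jacobson~\cite{Jacobson} added navigation. Munro
and Raman~\cite{MR} obtained constant-time adjacency and degree queries
with $2m+8n+o(m+n)$ bits. Chuang, Garg, He, Kao, and Lu~\cite{CGHKL}
used canonical orderings and Schnyder's realizers to lower this count,
reaching $2m+n+o(n)$ bits for a simple plane triangulation. Castelli
Aleardi, Devillers, and Schaeffer~\cite{CDS} attained the optimal
leading constant for plane triangulations and triconnected plane
graphs. Constant query time with a linear number of bits was extended
to all graph families with polynomially small separators by Blandford,
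Blelloch, and Kash~\cite{BBK}, and the leading constant was made optimal
by Blelloch and Farzan~\cite{BF}.

Plane triangulations are the graphs of simplicial 3-polytopes. Their
counterparts in the next dimension are the graphs of simplicial
4-polytopes and the closely related Delaunay triangulations in $\R^3$,
the standard tetrahedral meshes. These complexes are shellable, and a
shelling can play the part of a canonical ordering. By the work of
Durhuus and Jonsson~\cite{DJ} and of Benedetti and Ziegler~\cite{BZ},
there are only $2^{O(m)}$ of them, so $O(m)$ bits suffice to describe
one. Well-shaped meshes have small separators~\cite{MTTV}, which leads
to compact data structures for them~\cite{BBCK}. For arbitrary meshes,
however, the known structures with constant query time store a constant
number of references per tetrahedron~\cite{GR} or hash the edge
set~\cite{FKS}. Both use $\Theta(m\log m)$ bits.

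We prove that part of this extra logarithm is unavoidable
(Theorem~\ref{thm:main}). An encoding of three-dimensional Delaunay
triangulations that decides adjacency with $t\le\log\log m$ probes
needs
\[
   \Omega\bigl(m\,(\log m)^{1/(5t)}\bigr)
\]
bits. Thus constant query time costs $m(\log m)^{\Omega(1)}$ bits, and
$O(m)$ bits force query time $\Omega(\log\log m)$. The encoder may name
the nodes in any way and may take any amount of time. The same bound
holds if the query asks for the $i$-th neighbor of a node or for the
four nodes of a tetrahedron. It holds even when $m=O(n)$. We know of no
earlier superconstant lower bound on the query time of linear-size
encodings of meshes. Figure~\ref{fig:summary} places the result among
the known bounds.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 & no query & \multicolumn{2}{c|}{constant-time adjacency}\\ \cline{3-4}
 & & upper bound & lower bound\\ \hline\hline
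planar graphs & $O(m)$ \cite{Turan} & $O(m)$ \cite{MR,CGHKL} & $\Omega(m)$\\ \hline
3D Delaunay graphs & $O(m)$ \cite{DJ,BZ} & $O(m\log m)$ \cite{FKS}
   & $m(\log m)^{\Omega(1)}$ (new)\\ \hline
simplicial 4-polytopes & $O(m)$ \cite{DJ,BZ} & $O(m\log m)$ \cite{FKS}
   & $m(\log m)^{\Omega(1)}$ (new)\\ \hline
empty-rectangle graphs & $O(m)$ (\S\ref{sec:noquery}) & $O(m\log m)$ \cite{FKS}
   & $m(\log m)^{\Omega(1)}$ (new)\\ \hline
\end{tabular}
\end{center}
\caption{Bit counts for unlabeled graphs with at most $m$ edges. Every
lower bound holds for all choices of node names.}
\label{fig:summary}
\end{figure}

Farzan and Munro~\cite{FM} proved a lower bound for constant-time
encodings of general labeled graphs. It concerns the lower-order term
of the bit count, and it relies on the labels being fixed. The work
closest to ours is that of Gr{\o}nlund and Larsen~\cite{GL}. They proved
that the ball-inheritance problem needs
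$\Omega(\log\log n/\log\log\log n)$ probes in linear space, and Kempa
and Kociumaka~\cite{KK} recently transferred that bound to suffix
arrays. Like~\cite{GL}, we use cell sampling~\cite{PTW,Larsen}, set the
popular cells aside, and look for queries that reveal the same bits from
disjoint cells. This last idea also appears in the bound of Katz and
Trevisan~\cite{KT} for locally decodable codes. Our situation differs in
two ways. A query mentions only names chosen by the encoder, so its
answer has no fixed meaning. Moreover, the hard instance must be a
triangulation whose size is proportional to its information content.

The proof rests on two tools. The first realizes the empty-rectangle
graph of any planar point set inside a Euclidean Delaunay triangulation
in $\R^3$. Planar graphs are characterized by three linear
orders~\cite{Schnyder}, while empty-rectangle graphs are defined by
four~\cite{Felsner}. Exponentially spaced coordinates are a known way
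to turn orders into polytopes~\cite{BPS}; we adapt them to spheres. The
second tool is a family of permutations computed by butterfly networks,
a common source of hard instances~\cite{Patrascu}. In our networks the
points travel in bundles that are regrouped many times. As a result,
each point carries about $\log m$ random bits but contributes only about
$(\log m)^{3/5}$ edges.

The tools are developed in \S\ref{sec:tools}, and the lower bound is
proved in \S\ref{sec:query}. Section~\ref{sec:noquery} gives an explicit
linear-size code without queries. The lower bound does not depend on it.

{\it Remark.} We do not prove a matching upper bound, and the constant
$1/5$ has not been optimized. The hard triangulations have nodes of
unbounded degree, and their coordinates need many bits. The theorem does
not cover a structure that only walks from one tetrahedron to the next
and never reports a node.

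\section{Tools for the Lower Bound}\label{sec:tools}

\subsection{Basics}\label{sec:basics}

Graphs are simple and unlabeled, and logarithms have base 2. A finite
set in $\R^3$ is in {\em general position} if no four of its points lie
on a plane and no five lie on a sphere. The {\em Delaunay triangulation}
of such a set consists of the tetrahedra whose circumspheres enclose no
point of the set. Its nodes and edges form a {\em Delaunay graph}. A
{\em shelling} of a triangulation is an ordering of its tetrahedra in
which each one after the first meets the union of the earlier ones in a
nonempty union of triangles.

\begin{fact}[see \cite{BM,Edelsbrunner,Ziegler}]\label{fact:delaunay}
Consider a set of at least four points in general position in $\R^3$.
\begin{enumerate}
\item Two points are adjacent in the Delaunay graph if and only if some
sphere through both has all the other points strictly outside.
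\item Adding one node, adjacent to the vertices of the convex hull,
turns the Delaunay graph into the graph of a simplicial $4$-polytope.
\item The Delaunay triangulation has a shelling. So does the boundary of
every simplicial $4$-polytope.
\end{enumerate}
\end{fact}

We work in the nondeterministic form of the cell-probe
model~\cite{WY,Yao}. Fix a graph family and a number $m$. An
{\em $(s,t)$-scheme} with word size $w$ consists of an encoder and a
verifier.
\begin{itemize}
\item The {\em encoder} receives a graph of the family with $n$ nodes and
at most $m$ edges. It gives the nodes the names $1,\ldots,n$ in an order
of its choice. It then fills a memory of at most $s$ bits, which is
divided into cells of $w$ bits.
\item The {\em verifier} knows $m$ and $n$. It receives two names
together with the addresses and contents of at most $t$ cells, and it
accepts or rejects. A set of cells that makes it accept is a
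{\em certificate} for the pair of names.
\end{itemize}
The scheme is required to be correct: a pair has a certificate if and
only if it is an edge. There is no limit on the computation of the
encoder or the verifier. In particular, look-up tables that do not
depend on the graph are free.

An $s$-bit encoding yields an $(s,t)$-scheme if it answers any one of
the following queries with $t$ probes:
\begin{itemize}
\item decide whether two given nodes are adjacent;
\item return the $i$-th neighbor of a given node, or report that there
is none;
\item return the four nodes of the $i$-th tetrahedron, or report that
there is none.
\end{itemize}
Indeed, let the verifier accept when some query can be executed on the
given cells alone and its answer shows that the two nodes are adjacent.
The encodings of~\cite{CGHKL,MR} are schemes with $t=O(1)$ and
$w=\Theta(\log m)$.

\subsection{Empty Rectangles}

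Let $P$ be a finite set of points in the plane, no two of which share a
coordinate. The {\em empty-rectangle graph} $R(P)$ has node set $P$. Two
points are adjacent if no point of $P$ is interior to the axis-parallel
rectangle that has them as opposite corners.

\begin{lemma}\label{lem:realize}
If $|P|\ge2$, then $R(P)$ is obtained from some Delaunay graph by
deleting four nodes.
\end{lemma}
\begin{proof}
Let $z=|P|$. Replacing coordinates by their ranks, we may assume that
$P\subseteq\{1,\ldots,z\}^2$. Let $E=8z^2$. Map each point $p=(x_p,y_p)$
of $P$ to
\[
  \hat p=(y_p,u_p,v_p),\qquad\mbox{where } u_p=E^{x_p-z-1}
  \mbox{ and } v_p=E^{-x_p}.
\]
Thus $0<u_p,v_p\le1/E$. Let $\hat P$ consist of these $z$ points and the
four {\em anchors}
\[
  (0,1,0),\quad (z+1,1,0),\quad (0,0,1),\quad (z+1,0,1).
\]
A {\em witness} for $p,q\in P$ is a function
\[
  f(y,u,v)=\lambda(y^2+u^2+v^2)+a_1y+a_2u+a_3v+c,\qquad\lambda\ge0,
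\]
that is not identically zero, vanishes at $\hat p$ and $\hat q$, and is
nonnegative on $\hat P$.

{\it Case} 1: $p$ and $q$ are adjacent in $R(P)$. We construct a witness
with $\lambda=1$ that is positive at all the other points of $\hat P$.
Assume $x_p<x_q$, and let
\[
  f(y,u,v)=Q(y)+u^2+v^2+a_2u+a_3v,\qquad Q(y)=(y-y_p)(y-y_q)-1 .
\]
Let $\theta=u_p/u_q=v_q/v_p\le1/E$. In terms of $\xi=a_2u_q$ and
$\eta=a_3v_p$, the conditions $f(\hat p)=f(\hat q)=0$ read
\[
  \theta\xi+\eta=1-u_p^2-v_p^2,\qquad \xi+\theta\eta=1-u_q^2-v_q^2 .
\]
This system has a unique solution, and $\xi,\eta\ge1-2/E^2-1/E\ge1/2$.
In particular $a_2,a_3>0$. Also, $Q(y)\ge-z^2$ for every real $y$.

If $r\in P$ has $x_r>x_q$, then $a_2u_r\ge E\xi\ge4z^2$, so
$f(\hat r)>0$. The same estimate applies to the two anchors with $u=1$.
Points with $x_r<x_p$ and anchors with $v=1$ are handled symmetrically.
If $x_p<x_r<x_q$, then $y_r$ is not between $y_p$ and $y_q$. In this
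case $Q(y_r)\ge1$, and again $f(\hat r)>0$.

{\it Case} 2: some $r\in P$ is interior to the rectangle of $p$ and $q$.
We show that there is no witness. Suppose that $f$ is one. Let
$M=\theta\hat p+(1-\theta)\hat q$ be the point of the segment
$\hat p\hat q$ whose first coordinate is $y_r$. Both $\theta$ and
$1-\theta$ are at least $1/z$. One of $u_p,u_q$ is at least $Eu_r$, and
one of $v_p,v_q$ is at least $Ev_r$. Therefore
\[
  M-\hat r=(0,\delta_2,\delta_3)\qquad\mbox{with }
  0<\delta_2,\delta_3\le1/E,
\]
and in particular $|M|\ge|\hat r|$. Furthermore,
\[
  f(M)=-\lambda\theta(1-\theta)|\hat p-\hat q|^2
  \le-\lambda\,|y_r-y_p|\,|y_q-y_r|\le-\lambda .
\]
Since $f(\hat r)\ge0$, we obtain
\begin{equation}\label{eq:slope}
  a_2\delta_2+a_3\delta_3\le f(M)-f(\hat r)\le-\lambda .
\end{equation}
The roles of $u$ and $v$ are symmetric, so assume $a_2\le a_3$. Then
(\ref{eq:slope}) gives $a_2\le0$ and $\lambda\le2|a_2|/E$. If $a_2=0$,
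it gives $\lambda=a_3=0$. But then $f=a_1y+c$ vanishes at two values of
$y$ and is identically zero. Hence $a_2<0$.

Let $M'=(y_p,1,0)$. Comparing $M'$ with $\hat p$, we find
\[
  f(M')\le\lambda+a_2(1-u_p)-a_3v_p
  \le\lambda+a_2(1-u_p-v_p)\le\lambda-|a_2|/2 .
\]
The point $M'$ is a convex combination of the two anchors with $u=1$.
The same combination of the values of $f$ at these anchors equals
\[
  f(M')+\lambda y_p(z+1-y_p)\le\lambda(1+z^2)-\frac{|a_2|}{2}
  \le|a_2|\Bigl(\frac{1+z^2}{4z^2}-\frac12\Bigr)<0 .
\]
So $f$ is negative at an anchor, a contradiction.

Finally, move the points of $\hat P$ slightly so that they are in
general position. A pair from Case~1 remains on a sphere with all the
other points strictly outside, because small changes of $a_1$ and $c$
restore the two equalities. Suppose that a pair from Case~2 had such a
sphere under arbitrarily small perturbations. Scale the coefficient
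vectors of these spheres to unit length and pass to a convergent
subsequence. The limit would be a witness for $\hat P$, which is
impossible. By Fact~\ref{fact:delaunay}(1), the Delaunay graph of a
small enough perturbation therefore induces $R(P)$ on the nodes other
than the anchors.
\end{proof}

\subsection{Bundled Permutations}\label{sec:bundles}

Let $k$ be a large integer; asymptotic notation refers to $k\to\infty$.
Define
\[
  z=2^k,\quad \ell=\lfloor k^{1/6}\rfloor,\quad
  d=\lfloor\tfrac25\log k\rfloor,\quad D=2^d,\quad
  \kappa=\lfloor\tfrac12\log k\rfloor,\quad K=2^\kappa .
\]
Let $\Lambda=k-2\kappa-\ell d$ and $b=\lfloor\Lambda/\ell\rfloor$. Write
$\Lambda=b_1+\cdots+b_\ell$ with each $b_i\in\{b,b+1\}$. Finally, let
\[
  N=\frac{\Lambda z}{2D}=\Theta(zk^{3/5}).
\]
Binary strings are also read as integers, with the most significant bit
on the left.

A {\em token} is a tuple of binary strings
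$\tau=(\alpha,\beta,x_1,\ldots,x_\ell,h_1,\ldots,h_\ell)$, where
$|\alpha|=|\beta|=\kappa$, $|x_i|=b_i$, and $|h_i|=d$. There are $z$
tokens. We place $\tau$ at the point whose coordinates are the $k$-bit
strings
\begin{align*}
  X(\tau)&=\alpha\;\;x_\ell\,h_\ell\;\cdots\;x_2\,h_2\;\;x_1\,h_1\;\;\bar\beta,\\
  Y(\tau)&=\beta\;\;y_1\,\pi(h_1)\;\;y_2\,\pi(h_2)\;\cdots\;
           y_\ell\,\pi(h_\ell)\;\;\bar\alpha .
\end{align*}
Here $\bar\alpha=-\alpha\bmod K$ and $\bar\beta=-\beta\bmod K$. The map
$\pi$ exchanges $1$ and $D-2$ and fixes the other elements of
$\{0,\ldots,D-1\}$.

The strings $y_1,\ldots,y_\ell$ are computed in $\ell$ {\em stages}.
Stage $i$ has $b_i$ steps. It reads $x_i$ from right to left and writes
$y_i$ from left to right. After $r$ steps of stage $i$, the {\em state}
of the token is the triple $(U,V,h_i)$, where
\begin{itemize}
\item $U$ is the part of $X(\tau)$ before $x_i$, followed by the first
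$b_i-r$ bits of $x_i$;
\item $V$ is the part of $Y(\tau)$ before $y_i$, followed by the first
$r$ bits of $y_i$.
\end{itemize}
Thus $|U|+|V|=k-d$. If $r<b_i$, write $U=U'a$ with $a$ a single bit. The
next step replaces $(U,V)$ by $(U',Va')$, where
\[
   a'=a\oplus\sigma(i,r,U',V).
\]
The bits $\sigma(i,r,U',V)$ are called {\em switches}. Each of the
$\Lambda$ steps has $z/(2D)$ switches, so there are $N$ in all. A
{\em setting} $\sigma$ assigns a value to every switch. Note that the
switches of stage $i$ do not depend on $h_i$.

The {\em row} of $\tau$ is the string formed by the first $k-\kappa$
bits of $X(\tau)$. Its {\em column} is the string formed by the first
$k-\kappa$ bits of $Y(\tau)$. We also regard a row or a column as the
set of tokens that have it.

\begin{lemma}\label{lem:states}
The following statements hold for every setting.
\begin{enumerate}
\item After any given step, and at the start of any stage, each triple
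of the appropriate lengths is the state of exactly one token. Moreover,
$X$ and $Y$ are bijections onto $\{0,\ldots,z-1\}$.
\item A row has one token for each value of $\beta$. A column has one
token for each value of $\alpha$.
\item The row and the column of a token determine which switches it uses
and the values of those switches.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. The initial state is a rearrangement of the token, and so
is $X(\tau)$ apart from the bijection $\beta\mapsto\bar\beta$. A step
keeps $U'$, $V$, and $h_i$, and maps $a$ bijectively to $a'$. Between
stages $i$ and $i+1$, the state $(U'h_{i+1},V,h_i)$ becomes
$(U',V\pi(h_i),h_{i+1})$, which is again a bijection. The final state
$(\alpha,V,h_\ell)$ corresponds bijectively to
$Y(\tau)=V\pi(h_\ell)\bar\alpha$.

Statement 2 follows because $X$ and $Y$ are bijections.

Statement 3. At each step, $U'a$ is a prefix of the row and $Va'$ is a
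prefix of the column. The value of the switch is $a\oplus a'$.
\end{proof}

Let $P_\sigma$ be the set of points $(X(\tau),Y(\tau))$, and let
$R_\sigma=R(P_\sigma)$. We identify the tokens with the nodes of
$R_\sigma$.

By Lemma~\ref{lem:states}(1), each pair $(U,V)$ at the start of stage
$i$ is shared by $D$ tokens, one for each value of $h_i$. We call them a
{\em bundle of stage $i$}. They use the same switches and keep a common
pair $(U,V)$ throughout that stage. We record three consequences.
\begin{itemize}
\item There are $\ell z/D$ bundles in all. A bundle of stage $i$ uses
$b_i$ switches of that stage, and each switch is used by exactly two
bundles.
\item The tokens of a bundle of stage $i$ agree in $\alpha$, in $\beta$,
and in every $h_{i'}$ with $i'\ne i$.
\item Within such a bundle, the tokens are ordered horizontally by $h_i$
and vertically by $\pi(h_i)$.
\end{itemize}
The four tokens of the bundle with $h_i\in\{0,1,D-2,D-1\}$ are its
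{\em guards}. Relative to every other token of the bundle, they lie to
the lower left, upper left, lower right, and upper right, respectively.

The guards let a bundle behave like a single point during its own stage.
This is why the number of edges is proportional to the number of
switches.

\begin{lemma}\label{lem:edges}
For every setting $\sigma$, the graph $R_\sigma$ has $O(N)$ edges.
\end{lemma}
\begin{proof}
Let $X_j(\tau)$ and $Y_j(\tau)$ be the integers formed by the first $j$
bits of $X(\tau)$ and $Y(\tau)$. For $1\le j\le k$, the table below
defines a number $g(j)$. A {\em $j$-box} is the set of tokens with
prescribed values of $X_{g(j)}$ and $Y_j$. The last two columns of the
table follow from Lemma~\ref{lem:states}. In particular, no $j$-box is
empty.
\begin{center}
\begin{tabular}{|c|c|l|c|}\hline
bit $j$ of $Y$ is in & $g(j)$ & a $j$-box is & its size\\ \hline
$\beta$ & $k-\kappa$ & part of a row & $1$ to $K$\\
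$y_i$ & $k-d-j$ & a bundle of stage $i$ & $D$\\
$\pi(h_i)$ & $|U|$ at the end of stage $i$ & part of a bundle & $1$ to $D$\\
$\bar\alpha$ & $0$ & part of a column & $1$ to $K$\\ \hline
\end{tabular}
\end{center}

Let $\{p,q\}$ be an edge with $Y(p)<Y(q)$. Fewer than $z$ edges have
$Y(q)=Y(p)+1$. For any other edge, let $j$ be the least index with
$Y_j(q)-Y_j(p)\ge2$. Then
\begin{equation}\label{eq:near}
   Y_{j'}(q)-Y_{j'}(p)\le1\qquad\mbox{for all } j'<j,
\end{equation}
so $Y_j(q)-Y_j(p)$ is 2 or 3. Moreover, $X_{g(j)}(p)$ and $X_{g(j)}(q)$
differ by at most 1. Otherwise a whole $j$-box would lie inside the
rectangle of $p$ and $q$. Hence, given $p$ and $j$, the token $q$ lies in
one of six $j$-boxes. There are three cases.

{\it Case} 1: bit $j$ is in $\beta$, in $\bar\alpha$, or in some
$\pi(h_i)$. There are at most $6z(2\kappa K+\ell dD)$ such edges.

{\it Case} 2: bit $j$ is in $y_i$, and both $p$ and $q$ are guards of
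their bundles of stage $i$. For each $j$, there are $4z/D$ choices of
$p$ and then at most $24$ choices of $q$. This gives at most
$96\Lambda z/D$ edges.

{\it Case} 3: bit $j$ is in $y_i$, and one of $p,q$ is not a guard of its
bundle of stage $i$. Suppose that $p$ is not. Let $p'$ and $p''$ be the
upper left and upper right guards of its bundle. They are higher than
$p$. They are lower than $q$, since they share the value $Y_j(p)$.
Neither is inside the rectangle of $p$ and $q$, so
\[
   X(p')<X(q)<X(p'').
\]
Let $(U,V)$ be the pair of the bundle of $p$ at the start of stage $i$.
Both $X(p')$ and $X(p'')$ begin with $U$, and therefore so does $X(q)$.
Now $q$ is not in the bundle of $p$, and $|V|<j$. By (\ref{eq:near}),
the pair of $q$ at the start of stage $i$ must be $(U,V+1)$. So $p$ and
$i$ leave at most $D$ choices for $q$. If instead $q$ is not a guard, the
same argument applies with the lower guards of $q$. This case gives at
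most $2\ell Dz$ edges.

Since $\kappa K=O(k^{1/2}\log k)$ and $\ell dD=O(k^{17/30}\log k)$ are
both $o(k^{3/5})$, the total is $O(N)$.
\end{proof}

The {\em head} of a row is its token with $\beta=0$. The {\em head} of a
column is its token with $\alpha=0$. A token is {\em ordinary} if
$\alpha\ne0$ and $\beta\ne0$. Heads will serve as landmarks, from which
the position of a node with an arbitrary name can be found.

\begin{lemma}\label{lem:heads}
In $R_\sigma$, an ordinary token is adjacent to the head of its row and
to the head of its column.
\end{lemma}
\begin{proof}
Let $\tau$ be ordinary. The head of its row is the leftmost token of the
row, and it is lower than $\tau$. A token that lies horizontally between
the two is in the same row and has a smaller nonzero value of
$\bar\beta$ than $\tau$. It thus has a larger value of $\beta$ and is
higher than $\tau$. So the rectangle is empty. For the column, exchange
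$X$ with $Y$ and $\beta$ with $\alpha$.
\end{proof}

The last lemma of this section shows that the tokens of a small set
rarely share bundles. Define the {\em excess} of a set $T$ of tokens by
\[
   \ex(T)=\sum_B\max\{|T\cap B|-1,\,0\},
\]
where $B$ ranges over the bundles of all stages. The proof is the usual
argument for the edge-isoperimetric inequality of the cube.

\begin{lemma}\label{lem:excess}
Every nonempty set $T$ of tokens has $\ex(T)\le|T|\log|T|$.
\end{lemma}
\begin{proof}
We first consider a nonempty set $\Phi$ of vectors of length $\ell$.
Suppose that for each vector in $\Phi$, there are at least $\delta$
positions $i$ such that another vector in $\Phi$ differs from it in
position $i$ only. We claim that $|\Phi|\ge2^\delta$. If $\delta\ge1$,
split $\Phi$ according to a position on which it is not constant. There
are at least two classes, and each satisfies the hypothesis with
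$\delta-1$. The claim follows by induction.

For $\tau\in T$, count the stages in which the bundle of $\tau$ contains
another token of $T$. Let $\delta$ be the smallest of these counts. The
vectors $(h_1,\ldots,h_\ell)$ of the tokens of $T$ satisfy the hypothesis
of the claim, so $\delta\le\log|T|$. Deleting a token whose count is
$\delta$ lowers the excess by exactly $\delta$. The lemma follows by
induction on $|T|$.
\end{proof}

\section{Schemes That Answer Queries}\label{sec:query}

This section proves the lower bound. In \S\ref{sec:disperse} we show
that most bundles have many tokens whose edges are certified by
essentially disjoint cells. In \S\ref{sec:sample} we deduce that a small
random sample of the memory reveals half of the switches. In
\S\ref{sec:families} we apply this to Delaunay graphs and related
families.

\subsection{Dispersing the Certificates}\label{sec:disperse}

Call a graph family {\em rich} if there is a constant $C\ge1$ with the
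following property. For every large $k$ there is a number $n\le CN$ such
that, for every setting $\sigma$, the family has a graph $G_\sigma$ with
$n$ nodes and at most $CN$ edges that contains $R_\sigma$ as a subgraph.

The following assumptions hold in \S\ref{sec:disperse} and
\S\ref{sec:sample}.
\begin{itemize}
\item We are given a rich family, a large number $m$, and an
$(s,t)$-scheme with word size $w$, where
\[
   1\le t\le\log\log m,\qquad w\le2^{(\log m)^{1/7}},\qquad
   s\le m\log m .
\]
\item The integer $k$ is the largest one with $CN\le m$. Increasing $k$
by one changes $N$ by a bounded factor. Hence $N=\Theta(m)$ and
$k=(1-o(1))\log m$. A name or an address fits in $2k$ bits.
\item For each $\sigma$, we fix the names and the memory that the
encoder produces for $G_\sigma$.
\end{itemize}

Fix a setting $\sigma$. For each ordinary token $\tau$, choose
certificates for the two edges of Lemma~\ref{lem:heads}. Let
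$\Gamma(\tau)$ be their union, which has at most $2t$ cells. Let
\[
   L=2t(w+2k).
\]
A cell is {\em heavy} if it belongs to $\Gamma(\tau)$ for more than $L$
ordinary tokens $\tau$, and {\em light} otherwise. Let $\Gamma'(\tau)$ be
the set of light cells in $\Gamma(\tau)$. A bundle is {\em dispersed} if
it has $D/2$ ordinary tokens whose sets $\Gamma'(\tau)$ are pairwise
disjoint.

\begin{lemma}\label{lem:disperse}
The following statements hold uniformly in $\sigma$.
\begin{enumerate}
\item The addresses and contents of all the heavy cells take at most $z$
bits.
\item All but an $o(1)$ fraction of the bundles are dispersed.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. The sets $\Gamma(\tau)$ have total size at most $2tz$. So
there are at most $2tz/L$ heavy cells, and each takes $w+2k=L/(2t)$
bits.

Statement 2. The tokens of a bundle agree in $\alpha$ and $\beta$. Hence
all but a $2/K$ fraction of the bundles consist of ordinary tokens. For a
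light cell $c$, let $T_c$ be the set of ordinary tokens $\tau$ with
$c\in\Gamma(\tau)$. Then $|T_c|\le L$.

For every light cell $c$ and every bundle $B$, discard from $B$ all but
one of the tokens in $T_c\cap B$. The ordinary tokens that remain in a
bundle have pairwise disjoint sets $\Gamma'(\tau)$. By
Lemma~\ref{lem:excess}, the number of discards, summed over all bundles,
is at most
\[
  \sum_c\ex(T_c)\le\sum_c|T_c|\log L\le2tz\log L
  =O(zk^{1/7}\log k)=o(\ell z).
\]
Therefore only $o(\ell z/D)$ bundles lose more than $D/2$ tokens.
\end{proof}

\subsection{Sampling the Memory}\label{sec:sample}

Let $\rho=(2/D)^{1/(2t)}$. Choose a set $A$ of addresses by including
each address independently with probability $\rho$. An ordinary token
$\tau$ is {\em resolved} if $\Gamma'(\tau)\subseteq A$. A switch is
{\em revealed} if some resolved token uses it.

\begin{lemma}\label{lem:reveal}
For every setting, the expected number of revealed switches is at least
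$N/2$.
\end{lemma}
\begin{proof}
An ordinary token is resolved with probability at least $\rho^{2t}=2/D$.
A dispersed bundle has $D/2$ tokens for which these events are
independent. It thus contains a resolved token with probability at least
$1-(1-2/D)^{D/2}\ge1-1/e$. By Lemma~\ref{lem:disperse}(2), the expected
number of bundles that contain a resolved token is at least
$0.6\,\ell z/D$.

Each such bundle reveals at least $b$ switches of its stage, and each
switch is used by only two bundles. So the expected number of revealed
switches is at least
\[
   0.3\,\frac{b\ell z}{D}=0.6\,\frac{b\ell}{\Lambda}\,N\ge\frac N2 ,
\]
where the last step uses $\Lambda\le(b+1)\ell$ and $b\to\infty$.
\end{proof}

The next lemma deals with the encoder's freedom to choose names. We
cannot afford to record the names of all tokens, as this would take
about $zk$ bits, far more than $N$. The names of the heads turn out to
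be enough.

\begin{lemma}\label{lem:code}
$\rho s\ge N/3$.
\end{lemma}
\begin{proof}
For each fixed $A$ we define a code for the $2^N$ settings. The codeword
of $\sigma$ has five parts.
\begin{enumerate}
\item The contents of the cells in $A$. Averaged over $A$, this takes at
most $\rho s$ bits.

\item The number of heavy cells, followed by their addresses and
contents. By Lemma~\ref{lem:disperse}(1), this takes $z+O(k)=o(N)$ bits.

\item The name of the head of each row and of each column, in the order
of the rows and columns. This takes at most
$(2z/K)\cdot2k=O(zk^{1/2})=o(N)$ bits.

\item Let $F$ be the set of pairs of names that have a certificate made
of cells from Parts 1 and 2. The decoder can compute $F$. Since the
scheme is correct, $F$ consists of edges, so $|F|\le m$. For every
resolved token, its two edges from Lemma~\ref{lem:heads} are in $F$. Let
$F'$ be the set of all these edges; thus $|F'|\le2z$. Part 4 specifies
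$F'$ as a subset of $F$, using
\[
  \Bigl\lceil\log\sum_{i\le2z}\binom mi\Bigr\rceil
  \le2z\log\frac{em}{2z}+1=O(z\log k)=o(N)
\]
bits.

\item The values of the switches that are not revealed, in a fixed
order.
\end{enumerate}

We check that the codeword determines $\sigma$. Each pair in $F'$ joins
an ordinary token to a head, and Part 3 tells which end is the head. The
head of the row of an ordinary token has $\alpha\ne0$, so it is not the
head of any column. Likewise, the head of its column is not the head of
any row. Hence the two pairs of $F'$ that contain the name of a resolved
token identify its row and its column. By Lemma~\ref{lem:states}(3), the
decoder now knows which switches are revealed and what their values are.
Part 5 supplies the remaining values.

The decoder can tell where each part ends, so the code is prefix-free.
Its average length over all settings is therefore at least $N$, for
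every $A$. Averaging also over $A$ and using Lemma~\ref{lem:reveal}, we
get
\[
   N\le\rho s+o(N)+N/2 .
\]
The lemma follows for large $k$.
\end{proof}

\subsection{Delaunay Graphs and Related Families}\label{sec:families}

\begin{lemma}\label{lem:rich}
There is a constant $c_0$ such that each of the following families is
rich:
\begin{enumerate}
\item the empty-rectangle graphs;
\item the Delaunay graphs that have at most $c_0$ edges per node;
\item the graphs of simplicial $4$-polytopes.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Take $G_\sigma=R_\sigma$ and apply Lemma~\ref{lem:edges}.

Statement 2. Add to $P_\sigma$ an increasing chain of $N$ points that
lies above and to the right of all the tokens. The edges among the
tokens do not change. Only the first point of the chain is adjacent to
any token, and within the chain only consecutive points are adjacent. So
the new empty-rectangle graph has $O(N)$ edges. Lemma~\ref{lem:realize}
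gives a Delaunay graph that contains $R_\sigma$, has $z+N+4$ nodes, and
has $O(N)$ edges.

Statement 3. Apply Fact~\ref{fact:delaunay}(2) to the graph of
Statement~2. This adds one node and $O(N)$ edges.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Consider the Delaunay graphs in $\R^3$, or any one of the families in
Lemma~\ref{lem:rich}. There is a constant $c>0$ such that the following
statements hold for all large $m$ and every word size
$w\le2^{(\log m)^{1/7}}$.
\begin{enumerate}
\item If $1\le t\le\log\log m$, then every $(s,t)$-scheme for the graphs
with at most $m$ edges has
\[
   s\ge c\,m\,(\log m)^{1/(5t)} .
\]
\item Every encoding of these graphs with $O(m)$ bits needs
$\Omega(\log\log m)$ probes in the worst case to decide adjacency. The
same is true for each of the other queries listed in
\S\ref{sec:basics} that is defined for the family.
\end{enumerate}
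\end{theorem}
\begin{proof}
Statement 1. A family that contains a rich family is rich. If
$s>m\log m$, there is nothing to prove. Otherwise the assumptions of
\S\ref{sec:disperse} hold. By Lemma~\ref{lem:code} and the inequality
$D\ge k^{2/5}/2$,
\[
  s\ge\frac N3\Bigl(\frac D2\Bigr)^{1/(2t)}
   \ge\frac N3\Bigl(\frac{k^{2/5}}{4}\Bigr)^{1/(2t)}
   \ge\frac N6\,k^{1/(5t)} .
\]
It remains to recall that $N=\Theta(m)$ and $k\ge\frac12\log m$.

Statement 2. An encoding that answers the query with $t$ probes yields
an $(s,t)$-scheme. If $s=O(m)$ and $t\le\log\log m$, then Statement~1
gives $(\log m)^{1/(5t)}=O(1)$. Hence $t=\Omega(\log\log m)$.
\end{proof}

{\it Remark.} The theorem also covers a randomized query algorithm that
never errs and makes $t$ probes in expectation, because some run of it
makes at most $t$ probes. It cannot be extended to adjacency tests that
may report false edges with constant probability. A Bloom
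filter~\cite{Bloom} for the edge set gives such a test with $O(m)$ bits
and $O(1)$ probes.

\section{Schemes without Queries}\label{sec:noquery}

This section shows that the extra bits in Theorem~\ref{thm:main} are due
to the queries alone. That $O(m)$ bits suffice for a shellable
triangulation follows from~\cite{BZ,DJ}. The code below is an explicit
form of the local construction in those papers. It is driven by edge
degrees, just as the code of Touma and Gotsman~\cite{TG} for surfaces is
driven by node degrees.

Let $\Delta$ be a triangulated 3-ball with $n$ nodes, $m$ edges, and a
shelling $F_1,\ldots,F_\nu$. It has at least $2\nu$ triangles, so Euler's
formula gives $\nu\le m-n+1\le m$. A {\em corner} is a pair consisting of
a tetrahedron and one of its six edges. The {\em degree} of an edge is
the number of its corners. The tetrahedra around an interior edge form a
cycle, and those around a boundary edge form a path.

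For each $j\ge2$, choose as the {\em parent} of $F_j$ an earlier
tetrahedron that shares a triangle with it. This defines a tree rooted at
$F_1$. Number the nodes of $F_1$ from 1 to 4. In a child, the three
shared nodes keep their numbers, and the fourth node takes the remaining
number. Mark one corner of every interior edge. The code consists of two
strings.
\begin{itemize}
\item $S_1$ lists the tetrahedra in preorder. It has four bits for each,
which tell on which of its triangles a child is attached.
\item $S_2$ lists the $6\nu$ corners in the corresponding order. A marked
corner of an edge of degree $\delta$ is written as $1^\delta0$, and every
other corner as $0$.
\end{itemize}
The degrees of all edges sum to $6\nu$. Hence $|S_1|+|S_2|\le16\nu$.

\begin{lemma}\label{lem:decode}
$\Delta$ can be recovered from $S_1$ and $S_2$ in $O(m)$ time.
\end{lemma}
\begin{proof}
From $S_1$ we glue every tetrahedron to its parent. At any time, a
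{\em fan} is a maximal sequence of corners in which consecutive corners
are joined by a gluing already made. Suppose that a fan contains a corner
marked with $\delta$, has exactly $\delta$ corners, and still has two
free end triangles. Then it includes all the corners of an interior edge,
so these two triangles coincide in $\Delta$. We glue them, matching the
two ends of that edge. We repeat this rule as long as it applies.

We claim that all the gluings of $\Delta$ are made. Otherwise, let $j$ be
least such that $F_j$ has an unglued triangle $\phi$ in common with an
earlier tetrahedron. Let $e$ be the edge common to $\phi$ and to the
triangle that $F_j$ shares with its parent. By the definition of a
shelling, each tetrahedron that contains $e$, except the first, shares a
triangle containing $e$ with an earlier one. So the tetrahedra among
$F_1,\ldots,F_{j-1}$ that contain $e$ form a connected arc around $e$.
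This arc includes both neighbors of $F_j$ around $e$. Hence $e$ is
interior, and the arc together with $F_j$ is its whole cycle. By the
choice of $j$, every triangle of this cycle except $\phi$ is glued. The
rule therefore still applies, a contradiction.

At both ends of each open fan, we store its other end, its length, its
mark, and the correspondence between the ends of its edge. A gluing
joins or closes fans at three edges and so takes $O(1)$ time. The
tetrahedra that contain a given node are connected through triangles
containing that node. Thus the nodes of $\Delta$ are found by one graph
search at the end.
\end{proof}

\begin{theorem}\label{thm:noquery}\
\begin{enumerate}
\item A Delaunay graph or the graph of a simplicial $4$-polytope with $m$
edges can be encoded with at most $16m$ bits and decoded in $O(m)$ time.
\item An empty-rectangle graph with $m$ edges can be encoded with $O(m)$
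bits and decoded in $O(m)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 1. A Delaunay triangulation is a shellable 3-ball by
Fact~\ref{fact:delaunay}(3). For a polytope, delete the last tetrahedron
of a shelling of its boundary. This leaves a shellable 3-ball with the
same graph. In both cases, apply Lemma~\ref{lem:decode}.

Statement 2. Horizontally consecutive points are adjacent, so the graph
has at most $m+1$ nodes. The Delaunay graph of Lemma~\ref{lem:realize}
therefore has $O(m)$ edges. Encode it by Statement~1, and use
$O(\log m)$ more bits to identify the four anchors.
\end{proof}

\end{document}
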